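\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathcal{T}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\inte}{\operatorname{int}}

\title[Sharp bounds for the number of surfaces]{Sharp bounds for the number of surfaces of fixed genus in link complements and hyperbolic 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the largest number of closed incompressible genus $g$ surfaces in the complement of a prime alternating link with at most $n$ crossings has order exactly $n^{2g-2}$. The same exponent holds for all finite-volume hyperbolic 3-manifolds, with volume in place of crossing number. We also find the order of the logarithm of this maximum, uniformly in $n$ and $g$. Previous upper bounds had degree at best an unspecified multiple of $g$.
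\end{abstract}

\maketitle

\section{Overview}

For a link $L$ in $S^3$ and $g\ge 2$, let $N_g(L)$ count the isotopy classes of closed connected incompressible surfaces of genus $g$ in $S^3-L$. Let $N(n,g)$ be the maximum of $N_g(L)$ over non-split prime alternating links with at most $n$ crossings. In this paper we prove that
\[
\Big(\frac{n}{14g}\Big)^{2g-2}\le N(n,g)\le \Big(\frac{2^{22}n}{g}\Big)^{2g-2}\qquad\text{for } n\ge 40g .
\]
When $n\le 40g$ and $n$ is large, we prove that $\log N(n,g)$ lies between two constant multiples of $n\log(1+g/n)$. The lower bounds are attained by pretzel knots.

The exponent $2g-2$ does not depend on the link being alternating. Let $M$ be a complete orientable hyperbolic 3-manifold of finite volume $V$. Let $E_k(M)$ count the isotopy classes of orientable essential surfaces $F$ in $M$ with $|\chi(F)|\le k$. These surfaces may be disconnected and may have boundary on the cusps. We show that for a universal constant $C$,
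\[
E_k(M)\le \big(C(1+V/k)\big)^{k}\qquad\text{and}\qquad E_k(M)\le \big(C(1+k/V)\big)^{CV}.
\]
The pretzel knots show that for even $k$ only the value of $C$ can be improved, in the first estimate when $k$ is small compared to $V$, and in the second otherwise.

The first polynomial bounds are due to Hass, Thompson and Tsvietkova \cite{HTT}, who proved that $N(n,g)\le C_gn^{40g^2}$ and $N(n,2)<12n^3$. Purcell and Tsvietkova \cite{PT} extended this to all essential surfaces and to many other cusped manifolds, with an exponent quadratic in $\chi$ for classical alternating links. They also observed that no sharp bounds were known. The strongest earlier result is that of Lackenby and Tsvietkova \cite{LT}, who proved $E_k(M)\le (c_1V)^{c_2k}$ for some universal constants $c_1,c_2$.

Lackenby and Tsvietkova use minimal surfaces to show that $F$ meets a triangulation of the thick part of $M$ in $O(|\chi(F)|)$ normal disks, and then choose a location for each disk. We begin from the same estimate, for which we give a short proof by averaging. The main new point is that a surface of least weight meets the thick part in at most $|\chi(F)|$ components. Choosing a location then costs a factor of $V$ once per component, instead of once per disk.

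In a fixed manifold satisfying mild hypotheses, Dunfield, Garoufalidis and Rubinstein \cite{DGR} showed that the count of closed essential surfaces is eventually a quasi-polynomial in $\chi$. Ellefsen \cite{Ellefsen} related its growth rate to measured laminations. Our second estimate gives polynomial growth with constants that depend only on the volume. The surfaces used for our lower bounds come from Oertel's work on Montesinos links \cite{Oertel}. Basilio \cite{Basilio} counted them exactly for knots with four rational tangles, all of denominator at least three. We let the number of tangles grow.

\section{Counting surfaces in standard position}\label{Alternating}

We start with an explicit bound for alternating links. It is independent of Sections \ref{Thick}--\ref{Bound}.

Let $L$ be a non-split prime alternating link with a reduced alternating diagram having $n$ crossings and $2n$ edges. The diagram is prime, so two regions share at most one edge. Its dual graph is therefore simple, planar and bipartite.

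We use Menasco's standard position \cite{Menasco}, in the notation of \cite[Section 2]{HTT}. Place a bubble at each crossing. Let $S_+$ and $S_-$ be the spheres that follow the projection sphere and pass over and under the bubbles, respectively. They bound balls $B_+$ and $B_-$ above and below the diagram.

Let $F_0$ be a closed incompressible surface of genus $g\ge2$ in $S^3-L$, and put $k=2g-2$. Compress $F_0$ meridionally as often as possible. The result is a punctured surface $F$ with $\chi(F)=-k$. In standard position $F$ meets the bubbles in saddles, the edges of the diagram in punctures, and the regions in arcs. Each curve of $F\cap S_\pm$ carries a cyclic word, with a letter $S$ for each saddle and $P$ for each puncture that it passes. The following facts are due to Menasco; see \cite[Lemma 2.1]{HTT}.

\begin{lemma}\label{standard}
The surface $F$ can be placed in standard position so that:
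\begin{enumerate}
\item the components of $F\cap B_\pm$ are disks;
\item every word has even length, at least four;
\item no word has the form $P^iS^j$ with $i\ge0$ and $j>0$.
\end{enumerate}
\end{lemma}

Suppose that $F$ has $s$ saddles and $p$ punctures. The saddles cut the curves of $F\cap S_\pm$ into \emph{runs}, each common to $S_+$ and $S_-$. A run is either an arc joining two saddles or a closed curve with no saddles. Orient each run, and \emph{mark} its second, fourth, sixth, \dots\ puncture. On a closed run, start at any puncture. Let $q$ be the number of marked punctures.

\begin{lemma}\label{marks}
We have $p\le 2k$ and $s+q\le k$.
\end{lemma}

\begin{proof}
Let the word of a disk $E$ of $F\cap B_\pm$ have $a_E$ letters $P$ and $b_E$ letters $S$. Each puncture meets two disks and each saddle meets four. Computing the Euler characteristic from these disks, as in \cite[Section 4]{HTT}, gives
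\[
k=\sum_E\Big(\frac{a_E}2+\frac{b_E}4-1\Big)=s+\frac12\sum_E(a_E-2).
\]
Since $a_E+b_E\ge4$, the first sum is at least $\sum a_E/4=p/2$.

Next, each $\partial E$ has at least two unmarked punctures. If $b_E=0$, this holds because $a_E\ge4$. If $b_E>0$, then by Lemma \ref{standard}(3) at least two runs of $\partial E$ contain punctures, and the first puncture of each is unmarked. Hence $2q\le\sum(a_E-2)=2(k-s)$.
\end{proof}

\begin{theorem}\label{explicit}
With $k=2g-2$, we have $N_g(L)\le 2^{18k}\binom{3n+k}{k}$.
\end{theorem}

\begin{proof}
Record the number of saddles at each crossing and the number of marked punctures on each edge. By Lemma \ref{marks} there are at most $\binom{3n+k}{k}$ possibilities.

Call a region \emph{active} if it is adjacent to a saddle or a marked puncture. At most $4s+2q\le4k$ regions are active. The two neighbors of an unmarked puncture along its run are saddles or marked punctures, so it lies on an edge between two active regions. A simple planar bipartite graph with $f$ vertices has at most $2f$ edges, so there are at most $8k$ such edges. At most $2k$ unmarked punctures can be distributed among them in at most $\binom{10k}{2k}\le150^k$ ways.

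This fixes the endpoints of all arcs of $F$ in the regions, and there are $4s+2p\le8k$ endpoints. Disjoint arcs in a disk are encoded by a string of parentheses, so there are at most $2^{8k}$ choices for the arcs. By Lemma \ref{standard}(1), the arcs determine $F$ up to isotopy.

Finally, $F_0$ is recovered by attaching tubes along arcs of $L$ that are nested or disjoint. These are determined by the direction in which the tube leaves each puncture, so there are at most $2^p\le2^{2k}$ tubings. The theorem follows because $150\cdot2^{10}<2^{18}$.
\end{proof}

\begin{remark}
In genus two the constant can be made small. By \cite[Section 3]{HTT}, $F\cap S_+$ is then either one $PPPP$ curve or one of fewer than $2n^2$ pairs of $PSPS$ curves, and $F$ has at most six tubings. A $PPPP$ curve is a 4-cycle in the dual graph, and is determined by either of its two pairs of opposite edges. There are thus at most $\frac12\binom{2n}2<n^2$ such curves, and $N_2(L)<18n^2$.
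\end{remark}

\section{Triangulating the thick part}\label{Thick}

Let $M$ be a complete orientable hyperbolic 3-manifold of finite volume $V$. A constant is \emph{universal} if it is independent of $M$ and of the surface, and \emph{bounded} means bounded by a universal constant.

Fix a Margulis constant. The components of the thin part of $M$ are cusps and round tubes about closed geodesics. Call a component $U$ \emph{deep} if it is a cusp or a tube of radius at least $5$. Let $U_r$ be the set of points of $U$ at distance at least $r$ from $\partial U$. Let $X^+$ be the complement of the interiors of the sets $U_4$, for $U$ deep. Each point of $X^+$ is within distance $5$ of the thick part, so the injectivity radius on $X^+$ is at least a universal $\epsilon>0$.

Let $\bar M$ be the compact manifold obtained by deleting $\inte U_6$ from each cusp. An \emph{essential surface} is a compact, orientable, properly embedded surface in $\bar M$ that is incompressible and boundary incompressible, and has no sphere, disk or boundary-parallel component. Each of its components is $\pi_1$-injective and has negative Euler characteristic.

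The next lemma is a form of the J{\o}rgensen--Thurston theorem \cite{Thurston}. Finer versions appear in \cite{Breslin, LT}. We need no control on the shapes of the tetrahedra.

\begin{lemma}\label{triangulation}
There is a universal $\delta>0$ with the following property. For each $M$ there are a compact submanifold $X$, a geodesic triangulation $\T$ of $X$, and a $\delta$-separated set $Z\subset M$ such that:
\begin{enumerate}
\item $X$ is obtained from $M$ by deleting, for each deep $U$, the interior of a set $T$ isotopic to $U_2$, with $U_2\subset T\subset U_1$;
\item the balls $B(z,4\delta)$, $z\in Z$, are embedded and lie in $X^+$;
\item each tetrahedron lies in a closed ball $B(z,\delta)$ with $z\in Z$, and each of these balls meets a bounded number of tetrahedra.
\end{enumerate}
In particular, $\T$ has at most $c_1V$ tetrahedra, with $c_1$ universal.
\end{lemma}

\begin{proof}
Take $\delta<\min(\epsilon,1)/10$. For each deep $U$, choose a maximal $\delta$-separated subset of $\partial U_2$. Lift $U$ to $\tilde U\subset\mathbb H^3$. Let $\tilde T$ be the intersection of the half-spaces that contain the convex set $\tilde U_2$ and are tangent to it at lifts of the chosen points.

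The principal curvatures of $\partial\tilde U_2$ are at most $\coth3$. So if $\delta$ is less than a universal constant, each point of $\partial\tilde U_1$ is cut off by the tangent plane at a chosen point near its projection to $\tilde U_2$. By convexity, $\tilde U_2\subset\tilde T\subset\inte\tilde U_1$, and each geodesic ray leaving $\tilde U_3$ orthogonally crosses $\partial\tilde T$ once. The image $T$ of $\tilde T$ is therefore isotopic to $U_2$. This defines $X$.

Consider the tangent plane at a point $x$. The convex set $\tilde U_4$ lies behind a second plane $\Pi$, at distance $2$ from the first, with common perpendicular through $x$. A point $y$ of the tangent plane satisfies $\sinh d(y,\Pi)=\sinh2\,\cosh d(x,y)$. If $y\in\tilde U$ then $d(y,\Pi)\le4$, so $d(x,y)$ is bounded. It follows that a ball of radius $\delta$ in $\tilde U$ meets a bounded number of the tangent planes.

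Now choose a maximal $\delta$-separated subset of $M-\bigcup\inte U_3$, and let $Z$ consist of those of its points whose Voronoi cells meet $X$. These cells are convex polyhedra with a bounded number of faces, each within distance $\delta$ of its center. Cut each cell that meets some $T$ along the tangent planes for $T$, and discard the pieces in $T$. This divides $X$ into convex polyhedra, each having a bounded number of faces and meeting a bounded number of others.

Overlaying the faces of adjacent polyhedra divides them into convex polygons. Take as vertices all endpoints and crossing points of the sides of these polygons. Cone each polygon from an interior point, and then cone each polyhedron from an interior point. The resulting triangulation satisfies (3). The balls $B(z,\delta/2)$ are disjoint and embedded, so $|Z|$ is at most a universal multiple of $V$.
\end{proof}

We next find a representative of small area. We use the following theorem of Hass and Scott \cite[Sections 5 and 6]{HS}; see also \cite{MSY}. Let $N$ be a compact orientable irreducible Riemannian 3-manifold whose boundary is sufficiently convex. This holds, for instance, if $\partial N$ is made of minimal surfaces meeting at angles less than $\pi$. Let $S$ be a connected, orientable, properly embedded incompressible surface in $N$ with $\chi(S)<0$. Then $S$ is isotopic, fixing its boundary, either to an embedded minimal surface or to the boundary of a regular neighborhood of a closed one-sided embedded minimal surface.

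\begin{lemma}\label{area}
An essential surface $F$ can be isotoped so that $\area(F\cap X^+)\le8|\chi(F)|$.
\end{lemma}

\begin{proof}
The metric on a cusp has the form $dr^2+e^{-2r}ds^2$. Within $U_5$, replace $e^{-r}$ by a positive convex function that is constant near $\partial\bar M$. The new metric on $\bar M$ has nonpositive curvature and totally geodesic flat boundary, and is unchanged on $X^+$. Isotope $\partial F$ to a union of geodesics.

Keep one component from each family of parallel components of $F$. Apply the theorem above to these in turn, each time in the manifold cut open along the minimal surfaces already found. By the maximum principle each new minimal surface is disjoint from the earlier ones, and its interior misses $\partial\bar M$. Otherwise it would be a boundary component of the cut manifold, making the component parallel to an earlier one or to $\partial\bar M$.

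Each minimal surface $\Sigma$ so obtained has geodesic boundary. Its Gauss curvature is nonpositive, and is at most $-1$ where the metric is hyperbolic. By the Gauss--Bonnet theorem, its area there is at most $2\pi|\chi(\Sigma)|$. We recover $F$ by taking nearby parallel copies of these surfaces, doubling the one-sided ones. This changes the total area bound by an arbitrarily small amount.
\end{proof}

The \emph{weight} $w(F)$ of a surface transverse to $\T$ is the number of points in which it meets the edges of $\T$. An estimate like the following is the main step of \cite{LT}, where it is proved using curvature bounds for stable minimal surfaces. We instead average over perturbations, in the manner of Federer and Fleming \cite{FF}.

\begin{lemma}\label{weight}
There is a universal $c_2$ such that every essential surface $F$ can be isotoped to have $w(F)\le c_2|\chi(F)|$.
\end{lemma}

\begin{proof}
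Position $F$ as in Lemma \ref{area}. Use exponential coordinates on each ball $B(z,4\delta)$. Fix a bump function $\beta$ equal to $1$ on $B(0,2\delta)$ and supported in $B(0,3\delta)$. For $v\in\mathbb R^3$ with $|v|\le\eta$, define $\phi_{z,v}(x)=x+\beta(x)v$ on $B(z,4\delta)$, and extend by the identity. Choose vectors $v_z$ independently and uniformly in the ball of radius $\eta$. Let $\Phi$ be the composition of the maps $\phi_{z,v_z}$ in a fixed order.

The balls $B(z,4\delta)$ have bounded overlap. Hence for a small universal $\eta$, every point is moved by a bounded number of factors. Moreover, every partial composition is a diffeomorphism isotopic to the identity, has bounded bilipschitz constant, and moves points less than $\delta/2$.

Let $e$ be an edge in $B(z,\delta)$, and write $\Phi=\Phi''\circ\phi_{z,v_z}\circ\Phi'$. Put $\gamma=\Phi'(e)$ and $S=(\Phi'')^{-1}(F)\cap B(z,3\delta)$. Both are independent of $v_z$, and
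\[
|\Phi(e)\cap F|=|(\gamma+v_z)\cap S|.
\]
The area formula, applied to the map $(x,y)\mapsto y-x$ on $\gamma\times S$, gives
\[
\int_{\mathbb R^3}|(\gamma+v)\cap S|\,dv\le\operatorname{length}(\gamma)\area(S)
\]
in the Euclidean metric. So the expected value of $|\Phi(e)\cap F|$ is at most a universal multiple of $\area(F\cap B(z,4\delta))$. By Sard's theorem the intersection is almost surely transverse.

Sum over all edges, using bounded overlap and Lemma \ref{triangulation}(3). The expected weight of $\Phi^{-1}(F)$ is at most a universal multiple of $\area(F\cap X^+)$. Choose $\Phi$ for which the weight is at most its mean, and perturb slightly to be transverse to all of $\T$.
\end{proof}

\section{Decomposing a surface along the thin part}\label{Thin}

The closure of each component of $\bar M-X$ is a solid torus or a product of a torus with an interval. We call these the \emph{thin pieces}. For a thin piece $T$ we write $\partial_0T=T\cap X$.

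Let $F$ be an essential surface transverse to $\T$. We say that $F$ has \emph{least weight} if it minimizes $w(F)$ in its isotopy class in $\bar M$ and, subject to that, minimizes the number of components of its intersections with the triangles of $\T$. Throughout this section $F$ has least weight.

\begin{lemma}\label{normal}
The surface $F\cap X$ is normal in $\T$. For each thin piece $T$, the components of $F\cap T$ are disks with boundary on $\partial_0T$, and annuli whose cores are nontrivial in $\pi_1M$. Each annulus is either parallel into $\partial_0T$, or is a vertical annulus joining $\partial_0T$ to $\partial\bar M$.
\end{lemma}

\begin{proof}
All simplices of $\T$ lie in the interior of the irreducible manifold $\bar M$. The usual normalization moves \cite[Chapter 3]{Matveev} therefore apply, and each would lower the complexity. So $F\cap X$ is normal.

Suppose $D\subset T$ is a compressing disk for $F\cap T$. Then $\partial D$ bounds a disk $D'\subset F$ that crosses $\partial_0T$. Replacing $D'$ by $D$ is an isotopy that lowers the complexity. Thus $F\cap T$ is incompressible in $T$. No component of $F$ lies in $T$, and $\pi_1T$ injects in $\pi_1M$. The lemma now follows from the classification of orientable incompressible surfaces in a solid torus and in a thickened torus.
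\end{proof}

The next lemma is the source of the exponent $|\chi(F)|$.

\begin{lemma}\label{components}
The surface $F\cap X$ has at most $|\chi(F)|$ components.
\end{lemma}

\begin{proof}
For a component $Y$ of $F\cap X$, let $\hat Y$ be the union of $Y$ with the adjacent disks in the thin pieces. The rest of $F$ consists of annuli, so $\chi(F)=\sum\chi(\hat Y)$. We show that each $\chi(\hat Y)$ is negative. If $\hat Y$ is closed, it is a component of $F$. It is not a disk, since its boundary curves are nontrivial in $\pi_1M$. It remains to rule out that $A=\hat Y$ is an annulus.

Suppose it is, and let $T$ be a thin piece containing an annulus of $F\cap T$ adjacent to $A$. The essential curves of $F\cap\partial_0T$ are parallel, so none bounds a disk in $T$. Each disk of $F\cap T$ therefore cuts a ball off $T$. Remove small neighborhoods of these balls from $T$ to get $T'$. Then $T'$ is isotopic to $T$, and $A\cap T'\subset\partial A$. If $T$ lies in a cusp, we add the deleted end of $M$ back to $T'$.

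Let $\pi\colon\hat M\to M$ be the cover corresponding to $\pi_1T$. The set $T'$ lifts homeomorphically to a set $\hat T$, and the closure of $\hat M-\hat T$ is a product of a torus with $[0,\infty)$. In $\mathbb H^3$, distinct components of the preimage of the thin part have stabilizers that intersect trivially. So apart from the one corresponding to $\hat T$, every component of the preimage in $\hat M$ of a thin piece is simply connected and noncompact.

Lift $A$ to an annulus $\hat A$ with one boundary curve on $\partial\hat T$. The other boundary curve is nontrivial in $\pi_1\hat M$ and lies over a thin piece, so it also lies on $\partial\hat T$. Being incompressible, $\hat A$ is parallel to an annulus in $\partial\hat T$ across a compact solid torus $W$ outside $\hat T$.

We claim that $\pi$ embeds $W$. The components of $\pi^{-1}(T')$ other than $\hat T$ are closed, noncompact and disjoint from $\partial W$, so they miss $W$. Each component of $\pi^{-1}(A)$ other than $\hat A$ is disjoint from $\partial W$ and meets one of those components, so it also misses $W$. Thus $\inte W$ is a component of $\pi^{-1}(M-(T'\cup A))$, and it covers its image. A point of $A$ has just one preimage in $W$, so the degree is one. Since $\pi$ embeds $\partial W$, the claim follows.

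So $A$ is parallel into $\partial T'$ across $\pi(W)$. An ambient isotopy supported near $\pi(W)$ pushes $\pi(W)$, with all of $F$ that it contains, into the interior of $T'$. This creates no intersections with edges of $\T$, and removes all those on $Y$. The normal surface $Y$ meets some edge, so the weight drops. This is a contradiction.
\end{proof}

We now record how $F$ meets a thin piece $T$ in which it has annuli. The essential curves of $F\cap\partial_0T$ are parallel, and we fix a cyclic order on them. Each nonvertical annulus of $F\cap T$ is parallel to an annulus in $\partial_0T$, which we call its \emph{base}. The base is unique unless the curves are longitudes of a solid torus. In that case we choose all bases to miss a fixed point of $\partial_0T-F$. Any two bases are then nested or disjoint.

Label a curve by a left or right parenthesis according as it begins or ends a base, and by a bar if it lies on a vertical annulus. Matching the parentheses recovers the bases. Disks and boundary-parallel annuli are determined by their boundaries and bases, and vertical annuli can be untwisted by moving their ends on $\partial\bar M$. Hence the labels and the curves $F\cap\partial_0T$ determine $F\cap T$ up to isotopy fixing $\partial_0T$.

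List the labeled curves on all the tori, in an order depending only on $F\cap X$, to form a single word $\omega(F)$. We have shown that \emph{the normal coordinates of $F\cap X$ and the word $\omega(F)$ determine $F$ up to isotopy.} A \emph{block} of a word is a maximal string of equal letters.

\begin{lemma}\label{blocks}
If $\T$ has $\tau$ tetrahedra, then $\omega(F)$ has length at most $w(F)$ and has at most $16\tau$ blocks.
\end{lemma}

\begin{proof}
Every normal curve meets an edge, which bounds the length.

We claim that an innermost base contains a vertex of $\T$. If not, it contains no inessential normal curve, so the interior of its region of parallelism misses $F$. Push the annulus across its base to lie just inside $X$. Edges not in $\partial X$ meet $\partial X$ only at vertices, so the new annulus meets no edges. The weight drops, which is a contradiction.

A block of left parentheses is followed by a right parenthesis, since a vertical annulus cannot meet a base. So blocks of left parentheses correspond to innermost bases, as do blocks of right parentheses. On a torus with $v$ vertices, the cyclic word therefore has at most $v$ blocks of each of the three letters. Cutting it open gives at most $3v+1\le4v$ blocks. Finally, $\T$ has at most $4\tau$ vertices.
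\end{proof}

\section{Bounding the number of surfaces}\label{Bound}

\begin{theorem}\label{main}
There is a universal constant $C\ge1$ such that, for every complete orientable hyperbolic 3-manifold $M$ of finite volume $V$ and every integer $k\ge1$,
\[
E_k(M)\le\big(C(1+V/k)\big)^k\qquad\text{and}\qquad E_k(M)\le\big(C(1+k/V)\big)^{CV}.
\]
\end{theorem}

\begin{proof}
Let $\T$ have $\tau\le c_1V$ tetrahedra. Choose a least weight surface $F$ in each isotopy class with $|\chi(F)|\le k$. Each normal disk meets an edge, and each edge lies in a bounded number of tetrahedra. By Lemma \ref{weight} there is a universal integer $c_3$ such that $D=c_3k$ bounds both $w(F)$ and the number of normal disks. We use repeatedly the inequality $\binom{a+b}b\le(e(1+a/b))^b$.

For the first estimate, let $\Sigma$ be the set of tetrahedra that meet $F$, so that $|\Sigma|\le D$. View $\Sigma$ as a set of vertices in the dual graph of $\T$. By Lemma \ref{components}, it spans a subgraph with at most $k$ components. Choose a root in each component. There are at most $\binom{\tau+k}k$ possible sets of roots.

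Starting from the roots, visit the tetrahedra of $\Sigma$ in breadth-first order. At each one, record which of its four faces lead to tetrahedra of $\Sigma$. This record determines $\Sigma$, so there are at most $16^D$ choices of $\Sigma$ for given roots.

Given $\Sigma$, we distribute at most $D$ normal disks among at most $7D$ disk types. This can be done in at most $\binom{8D}D\le2^{8D}$ ways. There are then at most $3^D$ choices for $\omega(F)$. Hence
\[
E_k(M)\le(16\cdot2^8\cdot3)^{c_3k}\binom{\tau+k}k,
\]
and the first estimate follows.

For the second, there are at most $\binom{D+7\tau}{7\tau}$ choices of normal coordinates, as in \cite[Section 2]{LT}. By Lemma \ref{blocks}, the word $\omega(F)$ is specified by $16\tau$ letters and $16\tau$ nonnegative block lengths with sum at most $D$. Hence
\[
E_k(M)\le\binom{D+7\tau}{7\tau}\,3^{16\tau}\binom{D+16\tau}{16\tau}.
\]
The right side increases with $\tau$, so we may replace $\tau$ by $\lceil c_1V\rceil$. This is at most $2c_1V$ because $c_1V\ge\tau\ge1$. The second estimate follows.
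\end{proof}

\begin{corollary}\label{links}
Let $L$ be a hyperbolic link having a diagram with $t$ twist regions. Let $M$ be $S^3-L$ or any hyperbolic Dehn filling of it. Then Theorem \ref{main} holds for $M$ with $V$ replaced by $11t$. In particular $N_g(L)\le(C'(1+t/g))^{2g-2}$, with $C'$ universal.
\end{corollary}

\begin{proof}
The volume of $S^3-L$ is less than $11t$, by the bound of Lackenby, Agol and D.~Thurston \cite{Lackenby}. Hyperbolic Dehn filling decreases volume \cite{Thurston}. Both estimates in Theorem \ref{main} increase with $V$.
\end{proof}

\section{Counting surfaces in pretzel knot complements}\label{Pretzel}

For odd $t\ge5$, let $K_t$ be the pretzel knot $P(3,3,\dots,3)$ with $t$ columns. It is a prime alternating hyperbolic knot with $3t$ crossings. Arrange the columns in a ring. Consecutive columns are separated by a \emph{gap}, which is crossed by two strands. The knot travels twice around the ring, meeting every column and gap once on each \emph{lap}.

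Draw a circle in the diagram around a set of consecutive columns, and cap it off with disks above and below. The resulting sphere meets $K_t$ in four points. If it has at least two columns on each side, we call it a \emph{standard sphere}, and we call the ball containing the chosen columns a \emph{standard ball}.

We use the following case of a theorem of Oertel \cite[Theorem 2 and Corollary 2.14]{Oertel}. Take disjoint standard spheres, possibly parallel, and join their punctures in pairs by possibly nested tubes along $K_t$. If every tube passes through at least one column, then the resulting closed surface is incompressible. A connected surface made in this way from $g-1$ spheres has genus $g$.

\begin{lemma}\label{lowgenus}
If $t-1\ge4g-4$, then $N_g(K_t)\ge\binom{(t-1)/2}{2g-2}$.
\end{lemma}

\begin{proof}
Number the gaps $1,\dots,t$, and choose even numbers $a_1<b_1<\dots<a_{g-1}<b_{g-1}$ among them. Take disjoint standard balls, the $i$th running from gap $a_i$ to gap $b_i$. Attach a tube along each arc of $K_t$ outside the balls. The resulting surface $F$ is connected and has genus $g$, and it is incompressible by Oertel's theorem. We show that its isotopy class determines the numbers $a_i,b_i$.

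Let $R$ be the side of $F$ that does not contain $K_t$. It is the exterior of the graph obtained from $K_t$ by contracting each ball to a point. So $\pi_1R$ is generated by the Wirtinger meridians of the arcs of the diagram outside the balls.

A Fox 3-coloring of the two strands entering the top of a column returns to the same colors at the bottom. So for each $j$ there is a 3-coloring in which both strands of gap $j$ have color $1$, and both strands of every other gap have color $0$. It defines a homomorphism $\rho_j\colon\pi_1(S^3-K_t)\to S_3$. The order of $\rho_j(\pi_1R)$ is an isotopy invariant of $F$.

If $a_i<j<b_i$ for some $i$, then all arcs outside the balls have color $0$, and the order is $2$. Otherwise both colors occur outside the balls, and the order is $6$. So $F$ determines the set of $j$ with $a_i<j<b_i$ for some $i$. This set determines the $a_i$ and $b_i$.
\end{proof}

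When $g$ is large compared to $t$ we use parallel spheres, arranging the tubes so that the surface is connected.

\begin{lemma}\label{highgenus}
Let $h=\lfloor(g-1)/2\rfloor$. If $m\ge1$, $t\ge9m+3$ and $h\ge2m$, then $N_g(K_t)\ge\binom{h-m-1}{m-1}$.
\end{lemma}

\begin{proof}
Choose disjoint standard balls
\[
A_1,B_1,B_1',\ \dots,\ A_m,B_m,B_m',\ A_{m+1}
\]
in this order around the ring. Each contains two columns, and consecutive balls are separated by at least one column. Omit $A_{m+1}$ if $g$ is odd. Start each lap just before $A_1$.

Choose positive integers $u_1,\dots,u_m$ with sum $h-m$. There are $\binom{h-m-1}{m-1}$ choices. Take the boundary of each $A_i$, together with $u_i$ parallel copies of $\partial B_i$ and $u_i+1$ parallel copies of $\partial B_i'$, just inside these balls. This gives $g-1$ spheres in all.

On the first lap, for each $i\le m$, there are $4u_i+4$ punctures in $A_i\cup B_i\cup B_i'$. Join the first to the last, the second to the next to last, and so on. All of these tubes pass through the columns between $B_i$ and $B_i'$. If $A_{m+1}$ is present, join its two punctures through its interior.

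On the second lap, join the two punctures of each copy of $\partial B_i$ or $\partial B_i'$ through the interior of that copy. Join the exit from each $A_i$ to the entrance of the next $A_{i+1}$. Finally, join the entrance of $A_1$ to the exit from the last of the $A_i$ by a tube running forward along the lap.

The arcs followed by the tubes are nested or disjoint, and each passes through a column. So we obtain an embedded incompressible surface $F$.

To see that $F$ is connected, fix $i$ and write $u=u_i$. Number the spheres in $B_i$ as $1,\dots,u$ and those in $B_i'$ as $1',\dots,(u+1)'$, starting from the innermost. The first lap joins $1$ to $1'$, joins $j$ to $(j+1)'$ for $1\le j\le u$, and joins $j$ to $(j-1)'$ for $2\le j\le u$. It also joins $\partial A_i$ to $u'$. So all of these spheres lie in one component. The second lap joins all the $\partial A_i$. Thus $F$ is connected, of genus $g$.

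It remains to recover $u_i$ from the isotopy class of $F$. Let $\alpha_i$ be a proper arc in the knot exterior, disjoint from the balls, chosen as follows. It leaves $K_t$ radially at a point of the first lap between $B_i$ and $B_i'$. It then stays away from the knot until it returns radially at the start of the first lap, where there are no tubes. The arc does not depend on $u_1,\dots,u_m$. It meets $F$ in $2u_i+2$ points, one on each of a family of concentric tubes.

We claim that no properly homotopic arc meets $F$ fewer times. In the universal cover, the components of the preimage of $F$ are separating planes, with dual graph a tree. It suffices to show that a lift of $\alpha_i$ meets each plane at most once. If it meets some plane twice, then two consecutive intersection points lie on one plane. The subarc of $\alpha_i$ between two consecutive tubes is then homotopic into $F$, fixing its endpoints. Since $F$ is $\pi_1$-injective, the cores of those two tubes are homotopic in $F$. But the cores of all the tubes cut $F$ into four-holed spheres, so no two of them are homotopic in $F$. This proves the claim, and shows that each $u_i$ is an isotopy invariant.
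\end{proof}

We can now estimate $N(n,g)$ from both sides.

\begin{theorem}\label{sharp}
Let $g\ge2$.
\begin{enumerate}
\item If $n\ge40g$, then
\[
\Big(\frac n{14g}\Big)^{2g-2}\le N(n,g)\le\Big(\frac{2^{22}n}g\Big)^{2g-2}.
\]
\item There is a universal constant $C''$ such that if $1200\le n\le40g$, then
\[
\Big(1+\frac gn\Big)^{n/1200}\le N(n,g)\le\Big(1+\frac gn\Big)^{C''n}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $t$ be the largest odd integer with $3t\le n$, and put $k=2g-2$, so that $g\le k<2g$. We use the inequality $\binom ab\ge(a/b)^b$ for $a\ge b$.

(1) Since $n\ge80$, we have $(t-1)/2>n/6-3/2\ge n/7>k$. Lemma \ref{lowgenus} gives $N_g(K_t)\ge(n/7k)^k$, and the lower bound follows. Theorem \ref{explicit} gives $N(n,g)\le(2^{18}e(3n+k)/k)^k$. The upper bound follows since $k\le n/20$.

(2) Put $m=\lfloor n/400\rfloor$. Then $g\ge30$, $m\le g/10$ and $t\ge9m+3$. With $h$ as in Lemma \ref{highgenus}, we have $h-m-1\ge2g/5-2\ge g/3$. Therefore
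\[
N_g(K_t)\ge\Big(\frac g{3m}\Big)^{m-1}\ge\Big(\frac{133g}n\Big)^{m-1}\ge\Big(1+\frac gn\Big)^{n/1200}.
\]

For the upper bound, a non-split prime alternating link is either hyperbolic or a two-strand torus link \cite{Menasco}. The complement of a torus link is Seifert fibered with nonempty boundary, and contains no closed incompressible surface of genus at least two. In the hyperbolic case, Corollary \ref{links} gives $N_g(L)\le(C(1+g/n))^{11Cn}$. Since $1+g/n\ge41/40$, the factor $C$ can be absorbed into the exponent.
\end{proof}

\begin{remark}
The complement of $K_t$ has volume less than $11t$. So the lower bounds in Theorem \ref{sharp} also apply to the maximum of $E_{2g-2}(M)$ over manifolds of volume at most $V$, with $n=\lfloor V/4\rfloor$. Thus Theorem \ref{main} is sharp apart from the value of $C$, even for closed connected surfaces in knot complements. We have not determined the best constants. In particular, we do not know whether $N(n,g)/n^{2g-2}$ converges as $n\to\infty$.
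\end{remark}

\end{document}
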